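\documentclass{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{coro}[lm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{corollario}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lm]{Definition}
\newtheorem{oss}[lm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sess}{\mathfrak{S}_{{\rm ess},p}}
\newcommand{\Ep}{\mathcal{E}_p}
\newcommand{\Dm}{\mathcal{D}_\mu}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}

\title{Beyond Persson's threshold for the $p-$Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35P30, 47J10, 49R05}
\keywords{$p-$Laplacian, essential spectrum, limit problems, spectral gaps, cohomological index.}

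\begin{document}

\begin{abstract}
Brasco, Briani and Franzina have identified the minimum of the variational essential spectrum of the Dirichlet $p-$Laplacian. We determine the whole essential spectrum, for every open set and every $1<p<\infty$. It consists of the levels at which some limit problem at infinity has a nontrivial bounded solution. We also prove a universal bound on its gaps, whose relative length tends to zero at high energy at an explicit rate. In particular, the essential spectrum is either empty or unbounded. For $p\ge2$, the rate is that of the linear and one-dimensional cases, up to logarithms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The bottom of the essential spectrum}
Let $1<p<\infty$ and let $\Omega\subseteq\R^N$ be open. We write $J(\xi)=|\xi|^{p-2}\xi$, for scalars and vectors alike. Following \cite{BBF}, we call $\{u_n\}\subseteq W^{1,p}_0(\Omega)$ a {\it singular constrained Palais-Smale sequence at the level $\lambda$} if
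\[
\|u_n\|_{L^p(\Omega)}=1,\qquad \int_\Omega|\nabla u_n|^p\,dx\to\lambda,\qquad \|-\Delta_pu_n-\lambda J(u_n)\|_{W^{-1,p'}(\Omega)}\to0,
\]
and $\|u_n\|_{L^p(\Omega\cap B_R)}\to0$ for every $R>0$. These levels form the {\it variational essential spectrum} $\Sess(\Omega)$. Set
\[
\lambda_p(\Omega)=\inf_{\varphi\in C_0^\infty(\Omega)\setminus\{0\}}\frac{\int|\nabla\varphi|^p\,dx}{\int|\varphi|^p\,dx},\qquad \Ep(\Omega)=\sup_{R>0}\lambda_p(\Omega\setminus\overline{B_R}).
\]
The Main Theorem of Brasco, Briani and Franzina \cite{BBF} extends Persson's Theorem \cite{Pe}. It states that $\inf\Sess(\Omega)=\Ep(\Omega)$, and that this value belongs to $\Sess(\Omega)$ when it is finite. Eigenvalues below this threshold are constructed in \cite{BBP}.

\subsection{Goal of the paper}
Persson's formula provides one point of the essential spectrum. The whole set is computed in \cite{BBF} for a planar strip. For a general open set and $p\ne2$, to the best of our knowledge, not even a second point was known to exist. We address two questions:
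\begin{itemize}
\item which levels above $\Ep(\Omega)$ belong to $\Sess(\Omega)$?
\item how long can an interval above $\Ep(\Omega)$ be, if it misses $\Sess(\Omega)$?
\end{itemize}
For large classes of linear operators, the first question is answered by the theory of limit operators \cite{CL,GI,LS}, together with \v{S}nol's Theorem on generalized eigenfunctions \cite{Sh}. The second one is in the spirit of the Payne-P\'olya-Weinberger inequality \cite{PPW}. For $p=2$, multiplying a Weyl sequence at the level $\mathcal E_2=\mathcal E_2(\Omega)$ by $e^{i\langle\xi,x\rangle}$ and using the Spectral Theorem gives
\begin{equation}\label{linear}
\operatorname{dist}\big(\mathcal E_2+|\xi|^2,\mathfrak S_{{\rm ess},2}(\Omega)\big)\le2\,|\xi|\,\sqrt{\mathcal E_2}.
\end{equation}
For $p\neq2$, no principle is available that turns an approximate solution with a fixed error into a nearby spectral point.

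\subsection{Main results}
We first describe the limit problems. Functions in $W^{1,p}_0$ are extended by zero, and Sobolev functions are identified with their $p-$quasicontinuous representatives. A {\it capacitary measure} is a Borel measure $\mu$ on $\R^N$, with values in $[0,+\infty]$, which vanishes on sets of zero $p-$capacity. We set
\[
\Dm(u)=\int|\nabla u|^p\,dx+\int|u|^p\,d\mu,\qquad X_\mu=W^{1,p}(\R^N)\cap L^p(\mu),\qquad \|u\|_\mu^p=\Dm(u)+\int|u|^p\,dx,
\]
with $\Dm=+\infty$ outside $X_\mu$. An open set $\Omega$ corresponds to the measure which is $+\infty$ on the sets meeting $\R^N\setminus\Omega$ in positive capacity, and $0$ otherwise. In this case $X_\mu=W^{1,p}_0(\Omega)$.

\begin{defi}
Open sets $\Omega_n$ {\it locally $\gamma-$converge} to $\mu$ if the following hold:
\begin{enumerate}
\item[($\Gamma1$)] if $u_n\in W^{1,p}_0(\Omega_n)$ are supported in a fixed ball and $u_n\to u$ in $L^p$, then $\Dm(u)\le\liminf_n\int|\nabla u_n|^p\,dx$;
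\item[($\Gamma2$)] every compactly supported $u\in X_\mu$ is the $L^p$ limit of functions $u_n\in W^{1,p}_0(\Omega_n)$, supported in a fixed ball, such that $\int|\nabla u_n|^p\,dx\to\Dm(u)$.
\end{enumerate}
We denote by $\mathcal L_p(\Omega)$ the set of local $\gamma-$limits of sequences $\Omega-y_n$ with $|y_n|\to\infty$.
\end{defi}

We will use the following compactness theorem: {\it every sequence of open subsets of $\R^N$ has a subsequence locally $\gamma-$converging to a capacitary measure}. See \cite{DD,DM}, and \cite[Section 5]{DeMa} for the formulation on $\R^N$. By a {\it solution} of
\begin{equation}\label{limit}
-\Delta_pu+\mu\,J(u)=\lambda\,J(u),\qquad\text{in }\R^N,
\end{equation}
we mean a function $u$ such that $\zeta u\in X_\mu$ for every $\zeta\in C_0^\infty(\R^N)$ and
\[
\mathcal A_\mu(u,\varphi):=\int\langle J(\nabla u),\nabla\varphi\rangle\,dx+\int J(u)\,\varphi\,d\mu=\lambda\int J(u)\,\varphi\,dx,
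\]
for every compactly supported $\varphi\in X_\mu$. Finally, we set $\omega(0)=0$ and
\[
\omega(t)=t^{\frac1p}\,\log\frac et+t^{\frac12}\Big(\log\frac et\Big)^{\frac{N+p}2},\qquad\text{for }0<t\le1.
\]

\begin{main}
Let $1<p<\infty$ and let $\Omega\subseteq\R^N$ be any open set.
\vskip.1cm\noindent
{\rm(A)} For $\lambda\ge0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda\in\Sess(\Omega)$;
\item[(b)] there is a singular constrained Palais-Smale sequence at the level $\lambda$ such that $-\Delta_pu_n-\lambda J(u_n)\to0$ in $L^{p'}(\Omega)$;
\item[(c)] for some $\mu\in\mathcal L_p(\Omega)$, equation \eqref{limit} has a nontrivial bounded solution;
\item[(d)] for some $\mu\in\mathcal L_p(\Omega)$, equation \eqref{limit} has a nontrivial solution such that
\[
\liminf_{R\to\infty}\frac1R\,\log\int_{B_R}|u|^p\,dx\le0.
\]
\end{enumerate}
{\rm(B)} The set $\Sess(\Omega)$ is closed, with infimum $\Ep(\Omega)$. There is a constant $C=C(N,p)$ such that, for every positive real number $\lambda\ge\Ep(\Omega)$,
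\begin{equation}\label{gap}
\Sess(\Omega)\cap\left[\lambda,\ \lambda+C\,\lambda\,\omega\Big(\frac{\Ep(\Omega)}{\lambda}\Big)\right]\neq\emptyset.
\end{equation}
\end{main}

The first sentence of (B) is essentially the result of \cite{BBF}, of which we include a short proof. The equivalence of (a) and (b) is obtained in \cite{BBF} for $p=2$, and for general $p$ at the single level $\Ep(\Omega)$.

\begin{corollario}
Let $1<p<\infty$ and let $\Omega\subseteq\R^N$ be open.
\begin{enumerate}
\item $\Sess(\Omega)$ is either empty or unbounded. If an interval $(a,b)$ with $a\ge\Ep(\Omega)>0$ misses it, then $b\le C\,a$. For $p>2$ we also have
\[
b^{\frac1p}-a^{\frac1p}\le C\,\Ep(\Omega)^{\frac1p}\,\log\frac{e\,a}{\Ep(\Omega)}.
\]
Here $C=C(N,p)$.
\item $\Sess(\Omega)=[0,+\infty)$ if and only if $\Ep(\Omega)=0$.
\item Open sets which coincide outside a ball have the same essential spectrum.
\end{enumerate}
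\end{corollario}
\begin{proof}
For (1), let $\lambda$ decrease to $a$ in \eqref{gap}. The function $\omega$ is bounded, and $\omega(t)\le C\,t^{1/p}\log(e/t)$ if $p>2$. Item (2) follows from (B), since $\omega(0)=0$. In (3), the two sets have the same limit measures, so (A) applies.
\end{proof}

\begin{oss}[Sharpness]
Gaps do occur. In dimension one, the example of Section \ref{sec:6} shows that $\omega(t)$ cannot be replaced by a function which is $o(t^{1/p})$ as $t\to0$. Thus, for $p\ge2$, estimate \eqref{gap} has the optimal one-dimensional order, up to logarithms. For $p=2$ this is the order in \eqref{linear}. We do not know whether \eqref{gap} always holds with $\omega(t)=t^{1/p}$. The logarithms, and the exponent $1/2$ for $p<2$, may be due to the method.
\end{oss}

\subsection{Some comments on the proof}
For (A), we translate a Palais-Smale sequence to a unit cube which almost dominates the neighbouring ones and on which the error is negligible. The limit is a bounded solution. Conversely, we cut off a solution as in \v{S}nol's argument, and we move it back to $\Omega$ by solving a convex problem.

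Part (B) is topological. We count minmax levels by the cohomological index, using the bracketing ideas of \cite{Fr,Gr,Ma}. The key fact is that a small increase of the spectral parameter, {\it on a single ball}, raises the count by at least one. To prove it, we detach a region where $\Omega$ has few holes, we shrink it, and we fill the freed space with new bumps. It follows that some minmax level of a large bounded piece of $\Omega$ is sensitive to a potential centred at that ball. By a variant of Struwe's monotonicity trick \cite{St}, a corresponding eigenfunction carries enough mass far from the artificial boundary. It then generates a solution of \eqref{limit}.

\subsection{Plan of the paper}
Section \ref{sec:2} collects the basic tools, and Section \ref{sec:3} proves (A). The counting argument occupies Section \ref{sec:4}, and (B) is proved in Section \ref{sec:5}. Periodic sets are discussed in Section \ref{sec:6}. Appendix \ref{sec:A} contains a local boundedness estimate.

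\section{Preliminaries}\label{sec:2}

Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N$ and $p$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, and $U_z=z+(0,1)^N$ for $z\in\Z^N$. We recall two standard facts on bounded subsets of $L^p$. First, $J$ is uniformly continuous with values in $L^{p'}$. Second,
\begin{equation}\label{monotone}
\int\langle J(f_n)-J(g_n),f_n-g_n\rangle\,dx\to0\qquad\Longrightarrow\qquad\|f_n-g_n\|_p\to0.
\end{equation}

We will use inverse iteration, see for example \cite{HL}. Let $D$ be open, let $V\in L^\infty(D)$ with $V\ge1$, and set $[v]^p=\int(|\nabla v|^p+V|v|^p)\,dx$. For $f\in L^p(D)$, let $v=Tf\in W^{1,p}_0(D)$ be the solution of
\[
-\Delta_pv+V\,J(v)=J(f),\qquad\text{in }D.
\]
The map $T:L^p(D)\to W^{1,p}_0(D)$ is odd and $1-$homogeneous. It is continuous by \eqref{monotone}.

\begin{lm}\label{lm:T}
If $f\in W^{1,p}_0(D)\setminus\{0\}$ and $v=Tf$, then
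\begin{equation}\label{chain}
\frac{[v]}{\|v\|_p}\le\frac{\|f\|_p^{p-1}}{[v]^{p-1}}\le\frac{[f]}{\|f\|_p}.
\end{equation}
If the outer terms are equal, then $-\Delta_pf+VJ(f)=([f]/\|f\|_p)^p\,J(f)$ in $D$.
\end{lm}
\begin{proof}
Testing with $v$ and with $f$, we get
\[
[v]^p=\int J(f)\,v\,dx\le\|f\|_p^{p-1}\|v\|_p,\qquad\|f\|_p^p\le[v]^{p-1}[f].
\]
Equality in the first estimate forces $v$ to be a positive multiple of $f$. Then $f$ is an eigenfunction, and testing with $f$ identifies the eigenvalue.
\end{proof}

This gives a short proof of the result of \cite{BBF}.

\begin{prop}\label{prop:persson}
The set $\Sess(\Omega)$ is closed and $\inf\Sess(\Omega)=\Ep(\Omega)$.
\end{prop}
\begin{proof}
Closedness follows by a diagonal argument. Suppose that $u_n\in W^{1,p}_0(\Omega)$ have unit $L^p$ norm and tend to $0$ in $L^p_{\rm loc}(\R^N)$. Multiplying by a cut-off which vanishes near $\overline{B_R}$ and equals $1$ outside $B_{R+1}$, and then letting $R\to\infty$, we get
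\begin{equation}\label{easy}
\liminf_{n\to\infty}\int|\nabla u_n|^p\,dx\ge\Ep(\Omega).
\end{equation}
Hence $\inf\Sess(\Omega)\ge\Ep(\Omega)$.

Now let $\mathcal E=\Ep(\Omega)<+\infty$. Take $f_n\in C_0^\infty(\Omega\setminus\overline{B_{2n}})$ with $\|f_n\|_p=1$ and $\int|\nabla f_n|^p\,dx\to\mathcal E$. Let $v_n=Tf_n$, with $D=\Omega$ and $V=1$. By \eqref{chain}, both $[v_n]$ and $\|v_n\|_p$ are bounded and bounded away from $0$. Test the equation with $\zeta v_n$, where $\zeta\ge0$ is a cut-off for $B_n$ in $B_{2n}$. This gives $\int_{B_n}|v_n|^p\,dx\le C/n$.

Thus \eqref{easy} applies to $u_n=v_n/\|v_n\|_p$, and all three terms in \eqref{chain} tend to $(1+\mathcal E)^{1/p}$. It follows that $\|v_n\|_p^{1-p}\to1+\mathcal E$ and $\int J(f_n)\,u_n\,dx\to1$. By uniform convexity $\|f_n-u_n\|_p\to0$. Therefore
\[
-\Delta_pu_n-\mathcal E\,J(u_n)=\|v_n\|_p^{1-p}J(f_n)-(1+\mathcal E)\,J(u_n)\to0\quad\text{in }L^{p'}(\Omega),
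\]
and $\mathcal E\in\Sess(\Omega)$.
\end{proof}

\begin{oss}\label{oss:kato}
If $v=Tf$, then $-\Delta_p|v|\le|f|^{p-1}$ weakly in the whole $\R^N$. Likewise, a solution of \eqref{limit} with $\lambda\ge0$ satisfies $-\Delta_p|u|\le\lambda|u|^{p-1}$. Indeed, for $0\le\phi\in C_0^\infty(\R^N)$ it suffices to test with $\phi\,\max\{-1,\min\{v/\delta,1\}\}$, or with the same expression for $u$, to drop the non-negative terms, and to let $\delta\to0$.
\end{oss}

\section{Proof of the Main Theorem: part (A)}\label{sec:3}

The implications (b)$\Rightarrow$(a) and (c)$\Rightarrow$(d) are trivial. We prove (a)$\Rightarrow$(c) and (d)$\Rightarrow$(b). The next lemma will also be used for part (B).

\begin{lm}\label{lm:limit}
Let $\lambda\ge0$, $|y_n|\to\infty$, $\Omega_n=\Omega-y_n$ and $v_n\in W^{1,p}_0(\Omega_n)$. Suppose that
\[
\|v_n\|_{L^p(U_0)}=1,\qquad\limsup_{n\to\infty}\|v_n\|_{L^p(U_z)}\le1\quad\text{for every }z\in\Z^N,
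\]
and that $\|-\Delta_pv_n-\lambda J(v_n)\|_{W^{-1,p'}(\Omega_n\cap B)}\to0$ for every ball $B$. Then {\rm(c)} holds.
\end{lm}
\begin{proof}
Testing with $\zeta^pv_n$, where $\zeta$ is a cut-off, we see that $\{v_n\}$ is bounded in $W^{1,p}_{\rm loc}(\R^N)$. Up to a subsequence, $v_n\to u$ in $L^p_{\rm loc}(\R^N)$ and $\Omega_n$ locally $\gamma-$converges to some $\mu\in\mathcal L_p(\Omega)$. We have $u\not\equiv0$ and $\|u\|_{L^p(U_z)}\le1$ for every $z$. By ($\Gamma1$), $\zeta u\in X_\mu$ for every $\zeta\in C_0^\infty(\R^N)$.

Fix a compactly supported $\varphi\in X_\mu$. Take $\zeta,\eta\in C_0^\infty(\R^N)$ with values in $[0,1]$, such that $\zeta=1$ near the support of $\varphi$ and $\eta=1$ near the support of $\zeta$. Set $w_n=\eta v_n$ and $w=\eta u$. Let $\widetilde w_n\to w+\varphi$ be given by ($\Gamma2$), and put $\varphi_n=\zeta(\widetilde w_n-w_n)$. Then $\varphi_n$ is bounded in $W^{1,p}$, while $\varphi_n\to\varphi$ and $(\widetilde w_n-w_n)\nabla\zeta\to0$ in $L^p$.

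Up to this last term, $\nabla(w_n+\varphi_n)$ and $\nabla(\widetilde w_n-\varphi_n)$ are convex combinations of $\nabla w_n$ and $\nabla\widetilde w_n$, with exchanged weights. Hence
\[
\|\nabla(w_n+\varphi_n)\|_p^p+\|\nabla(\widetilde w_n-\varphi_n)\|_p^p\le\|\nabla w_n\|_p^p+\|\nabla\widetilde w_n\|_p^p+o(1).
\]
On the other hand, by convexity and the assumption,
\[
\|\nabla(w_n+\varphi_n)\|_p^p-\|\nabla w_n\|_p^p\ge p\int\langle J(\nabla v_n),\nabla\varphi_n\rangle\,dx=p\,\lambda\int J(u)\,\varphi\,dx+o(1).
\]
Since $\widetilde w_n-\varphi_n\to w$, property ($\Gamma1$) yields
\[
\Dm(w)+p\,\lambda\int J(u)\,\varphi\,dx\le\Dm(w+\varphi).
\]
Replacing $\varphi$ by $t\varphi$ and differentiating at $t=0$, we find that $u$ solves \eqref{limit}.

By Remark \ref{oss:kato}, Lemma \ref{lm:bound} applies to $f_j=(1+\lambda)^{-j/(p-1)}|u|$. Thus $u\in L^\infty(\R^N)$.
\end{proof}

\begin{lm}
Condition {\rm(a)} implies {\rm(c)}.
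\end{lm}
\begin{proof}
Let $\{u_n\}$ be a singular constrained Palais-Smale sequence at the level $\lambda$. We can write $-\Delta_pu_n-\lambda J(u_n)=g_n-\operatorname{div}G_n$, with $g_n,G_n\to0$ in $L^{p'}$. Choose $R_n\to\infty$ so slowly that
\[
\varrho_n=|g_n|^{p'}+|G_n|^{p'}+|u_n|^p\,1_{B_{R_n}}\qquad\text{satisfies}\qquad\eps_n:=\int\varrho_n\,dx\to0.
\]
Then choose $\sigma_n\to0^+$ so slowly that $S_n^2\,\eps_n\to0$, where $S_n=\sum_{z\in\Z^N}e^{-\sigma_n|z|}$.

Fix $n$, and set $m_z=\int_{U_z}|u_n|^p\,dx$ and $r_z=\int_{U_z}\varrho_n\,dx$. Consider
\[
Y=\big\{y\in\Z^N:\ m_z\le e^{\sigma_n|z-y|}\,m_y\ \text{ for every }z\in\Z^N\big\}.
\]
For $x\in\Z^N$, a maximum point $y$ of $z\mapsto m_z\,e^{-\sigma_n|z-x|}$ belongs to $Y$, by the triangle inequality. It also satisfies $m_x\le m_y\,e^{-\sigma_n|y-x|}$. Summing over $x$ we get $1\le S_n\sum_{y\in Y}m_y$. Therefore
\[
\sum_{y\in Y}\sum_{z}e^{-\sigma_n|z-y|}\,r_z\le S_n\,\eps_n\le S_n^2\,\eps_n\sum_{y\in Y}m_y,
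\]
and there is $y_n\in Y$ such that
\begin{equation}\label{select}
\sum_ze^{-\sigma_n|z-y_n|}\,r_z\le S_n^2\,\eps_n\,m_{y_n}.
\end{equation}
For large $n$ this gives $r_{y_n}<m_{y_n}$. Thus $U_{y_n}\not\subseteq B_{R_n}$, and so $|y_n|\to\infty$. The functions $v_n=m_{y_n}^{-1/p}\,u_n(\cdot+y_n)$ satisfy the $L^p$ assumptions of Lemma \ref{lm:limit}, because $y_n\in Y$. They satisfy the remaining one by \eqref{select}.
\end{proof}

\begin{lm}
Condition {\rm(d)} implies {\rm(b)}.
\end{lm}
\begin{proof}
Let $u$ and $\mu$ be as in (d), with $\mu$ the limit of $\Omega_n=\Omega-y_n$. In this proof, constants may also depend on $\lambda$.
\vskip.1cm\noindent
{\it Step 1: truncation.} Set $M(R)=\int_{B_R}|u|^p\,dx$. By the growth assumption, for every $j\ge1$ there is $R\ge1$ with $0<M(R+3)\le(1+1/j)\,M(R)$. Let $A=\{R+1\le|x|\le R+2\}$. We test \eqref{limit} with $\zeta^pu$, where $\zeta$ is a cut-off for $A$ in $\{R<|x|<R+3\}$. This gives
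\[
\int_A(|\nabla u|^p+|u|^p)\,dx+\int_A|u|^p\,d\mu\le C\,\big(M(R+3)-M(R)\big)\le\frac Cj\,M(R).
\]
Let $\eta$ be a cut-off for $B_{R+1}$ in $B_{R+2}$, and set $w_j=\eta u/\|\eta u\|_p$. For $\varphi\in X_\mu$, compare the weak formulation for $\eta u$, tested with $\varphi$, with that for $u$, tested with $\eta\varphi$. The integrands differ only on $A$. Thus, by H\"older's inequality,
\begin{equation}\label{almost}
\Big|\mathcal A_\mu(w_j,\varphi)-\lambda\int J(w_j)\,\varphi\,dx\Big|\le C\,j^{-\frac1{p'}}\,\|\varphi\|_\mu.
\end{equation}
Taking $\varphi=w_j$ shows that $\|w_j\|_\mu\le C$.

Let $v_j$ be the unique minimizer on $X_\mu$ of
\[
I(\varphi)=\frac1p\,\|\varphi\|_\mu^p-(1+\lambda)\int J(w_j)\,\varphi\,dx.
\]
Then $\|v_j\|_\mu\le C$. We subtract its Euler-Lagrange equation from \eqref{almost}, with $\varphi=w_j-v_j$. By monotonicity and \eqref{monotone}, we obtain $\|v_j-w_j\|_p\to0$.
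\vskip.1cm\noindent
{\it Step 2: return to $\Omega$.} Fix $j$. Let $v_{j,n}$ minimize on $W^{1,p}_0(\Omega_n)$ the functional $I_n$, defined as $I$ but without the term containing $\mu$. We claim that $v_{j,n}\to v_j$ in $L^p(\R^N)$.

The sequence is bounded in $W^{1,p}(\R^N)$. Along a subsequence it converges to some $\bar v$, weakly and in $L^p_{\rm loc}$. We apply ($\Gamma1$) after multiplying by cut-offs for $B_r$ in $B_{2r}$, and we let $r\to\infty$. This gives $\Dm(\bar v)\le\liminf_n\|\nabla v_{j,n}\|_p^p$. Compactly supported functions are dense in $X_\mu$, so ($\Gamma2$) gives $\limsup_nI_n(v_{j,n})\le I(v_j)$. Hence $\bar v=v_j$ and $\|v_{j,n}\|_p\to\|v_j\|_p$. The claim follows by uniform convexity.

Now observe that
\[
-\Delta_pv_{j,n}-\lambda J(v_{j,n})=(1+\lambda)\big(J(w_j)-J(v_{j,n})\big),\qquad\text{in }\Omega_n.
\]
Choose $n=n(j)$ so large that $\|v_{j,n}-v_j\|_p\le1/j$ and $\|v_{j,n}(\cdot-y_n)\|_{L^p(B_j)}\le1/j$. The right-hand side above then tends to $0$ in $L^{p'}$, and $\|v_{j,n}\|_p\to1$. Testing with $v_{j,n}$ shows that $\|\nabla v_{j,n}\|_p^p\to\lambda$. After normalization, the functions $v_{j,n}(\cdot-y_n)$ form the sequence required in (b).
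\end{proof}

\section{Counting minmax levels}\label{sec:4}

\subsection{The counting function}
Let $\ind$ be the $\Z_2-$cohomological index of Fadell and Rabinowitz \cite{FR}, taken with singular cohomology and normalized so that $\ind(\emptyset)=0$ and $\ind(\R^m\setminus\{0\})=m$. We use three properties, proved in \cite[Propositions 4.1 and 4.2]{Ma}:
\begin{itemize}
\item if there is an odd continuous map $A\to B$, then $\ind A\le\ind B$;
\item if $A$ and $B$ are open symmetric subsets of $A\cup B$, then $\ind(A\cup B)\le\ind A+\ind B$;
\item the join satisfies $\ind(A*B)\ge\ind A+\ind B$.
\end{itemize}
For a bounded open set $D$ and $q\in L^\infty(\R^N)$, we define
\[
F_q(u)=\int\big(|\nabla u|^p-q\,|u|^p\big)\,dx,\qquad\cN(q;D)=\ind\big\{u\in W^{1,p}_0(D):\ F_q(u)<0\big\}.
\]
This is non-decreasing in $q$ and in $D$. For a constant $a$ and $\tau>0$ we have $\cN(a;D)=\cN(\tau^{-p}a;\tau D)$. If $D_0$ and $D_1$ are disjoint, then
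\begin{equation}\label{add}
\cN(q;D_0\cup D_1)=\cN(q;D_0)+\cN(q;D_1).
\end{equation}
Indeed, $F_q(u)=F_q(u\,1_{D_0})+F_q(u\,1_{D_1})$. If this is negative, so is one summand, which gives $\le$. The map $(u_0,u_1,t)\mapsto tu_0+(1-t)u_1$ on the join gives $\ge$.

For $E\subseteq\R^N$ we write $E^r=\{x:\operatorname{dist}(x,E)<r\}$. Then
\begin{equation}\label{upper}
\cN(q;D)\le C\,|D^1|,\qquad\text{if }q\le4.
\end{equation}
To see this, consider the cubes of a fine grid which meet $D$. If $u$ has zero mean on each of them, then $F_q(u)\ge0$ by Poincar\'e's inequality. So the vector of these means is an odd map which does not vanish on $\{F_q<0\}$.

\subsection{Cuts and holes}
Let $\psi:\R^N\to[0,1]$ be Lipschitz and set $\eta=1-\psi^p$. Where $\psi>0$, the vector $\nabla(\eta u)$ is a convex combination of $\nabla u$ and $-p\,u\,\nabla\psi/\psi$, with weights $\eta$ and $\psi^p$. Hence $|\nabla(\eta u)|^p\le\eta\,|\nabla u|^p+p^p\,|u|^p\,|\nabla\psi|^p$ almost everywhere. Since also $\eta^p\ge1-p\,\psi^p$, for $0\le q\le4$ we obtain
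\begin{equation}\label{ims}
F_q(\eta u)\le F_q(u)-\int\psi^p\,|\nabla u|^p\,dx+C\int\big(|\nabla\psi|^p+\psi^p\big)\,|u|^p\,dx.
\end{equation}

\begin{lm}[Cuts]\label{lm:cut}
There are constants $C_1,L_0$, depending only on $N$ and $p$, with the following property. If $D$ is bounded and open, $\Gamma$ is compact, $0\le a\le3$ and $L\ge L_0$, then
\[
\cN(a;D)\le\cN\big(a+C_1\,e^{-L}\,1_{\Gamma^{L+2}};\,D\setminus\Gamma\big)+C_1\,|\Gamma^{L+2}|.
\]
\end{lm}
\begin{proof}
Set $\delta=e^{-L}\le1/2$, $d(x)=(\operatorname{dist}(x,\Gamma)-1)_+$ and
\[
\psi=\frac{(e^{-d}-\delta)_+}{1-\delta},\qquad\eta=1-\psi^p.
\]
Then $\psi=1$ near $\Gamma$, $\psi=0$ outside $\Gamma^{L+1}$, and $\psi+|\nabla\psi|\le3\,e^{-d}\le3\,(\psi+\delta)$.

Consider the cubes $P$ meeting $\Gamma^{L+1}$, in a grid of side $r<1/\sqrt N$. Their number is $m\le r^{-N}|\Gamma^{L+2}|$. The oscillation of $d$ on $P$ is at most $1$, so $|\nabla\psi|^p+\psi^p\le C\,(\inf_P\psi^p+\delta)$ on $P$. If $u$ has zero mean on $P$, Poincar\'e's inequality gives
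\[
\int_P\big(|\nabla\psi|^p+\psi^p\big)|u|^p\,dx\le C\,r^p\int_P\psi^p\,|\nabla u|^p\,dx+C\,\delta\int_P|u|^p\,dx.
\]
We fix $r=r(N,p)$ so small that the first term on the right is absorbed in \eqref{ims}. Let $q=a+C_1\,\delta\,1_{\Gamma^{L+2}}$, with $C_1$ large and then $L_0$ large, so that $q\le4$. If all the $m$ means of $u$ vanish, we get $F_q(\eta u)\le F_a(u)$.

Thus $\{F_a<0\}$ is covered by two open symmetric subsets. On the first one the vector of the means is nonzero, so its index is at most $m$. On the second one $F_q(\eta u)<0$. Since $\eta u\in W^{1,p}_0(D\setminus\Gamma)$, its index is at most $\cN(q;D\setminus\Gamma)$.
\end{proof}

\begin{lm}[Holes]\label{lm:holes}
There are constants $C_2,\beta_0>0$, depending only on $N$ and $p$, with the following property. Let $G$ be bounded and open. Let $\psi:\R^N\to[0,1]$ be Lipschitz and equal to $1$ outside a compact subset of $\Omega$. Suppose that, for some $0<\beta\le\beta_0$,
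\[
\int_{G\cap U_z}\big(|\nabla\psi|^p+\psi^p\big)\,dx\le\beta,\qquad\text{for every }z\in\Z^N.
\]
Then $\cN(a;G)\le\cN(a+C_2\,\beta;\,G\cap\Omega)$ for every $0\le a\le3$.
\end{lm}
\begin{proof}
Let $T$ be the operator of Section \ref{sec:2}, with $D=G$ and $V=1$. Let $f\in W^{1,p}_0(G)$ satisfy $F_a(f)<0$. By Lemma \ref{lm:T} we have $F_a(Tf)<0$, and
\[
\|f\|_p^p\le[Tf]^{p-1}[f]\le4\,\|Tf\|_p^{p-1}\|f\|_p,\qquad\text{so that}\qquad\|f\|_p\le C\,\|Tf\|_p.
\]
Set $u=T^mf$, where $m$ is the integer of Lemma \ref{lm:bound}. That lemma and Remark \ref{oss:kato} give
\[
\sum_{z\in\Z^N}\|u\|_{L^\infty(U_z)}^p\le C\sum_{j=0}^m\|T^jf\|_p^p\le C\,\|u\|_p^p.
\]
So the last term of \eqref{ims} is at most $C_2\,\beta\,\|u\|_p^p$. If $C_2\,\beta_0\le1$, we conclude that
\[
F_{a+C_2\beta}\big((1-\psi^p)\,u\big)\le F_a(u)<0.
\]
The map $f\mapsto(1-\psi^p)\,T^mf$ is odd and continuous, with values in $W^{1,p}_0(G\cap\Omega)$. The conclusion follows.
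\end{proof}

\subsection{Gaining one level}
The next result is the core of the paper.

\begin{prop}\label{prop:gain}
There are constants $C_0$ and $0<\eps_0<1$, depending only on $N$ and $p$, with the following property. Let $0<\eps\le\eps_0$ and set $\theta=C_0\,\omega(\eps)$. Then $\theta\le1/4$, and there is a radius $\rho=\rho(N,p,\eps)$ such that, whenever $\Omega$ is open and $\varphi\in C_0^\infty(\Omega)$ satisfies
\[
\int|\nabla\varphi|^p\,dx<\eps\int|\varphi|^p\,dx,
\]
we can find a ball $B$ of radius $\rho$, meeting the support of $\varphi$, for which
\[
\cN(a+\theta\,1_B;D)\ge\cN(a;D)+1,
\]
for every $a\in[1,2]$ and every bounded open set $D\supseteq\Omega\cap B$.
\end{prop}
\begin{proof}
We will choose first $K\ge4$ large, then $M$ large, and finally $\eps_0$ small, all depending only on $N$ and $p$. The constants $C,c$ do not depend on these choices. Write $\omega=\omega(\eps)$ and set
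\[
L=\log\frac e\eps,\qquad h=K\,L,\qquad n=\Big\lfloor\frac1{M\,\omega}\Big\rfloor\ge2,\qquad\ell=n\,h.
\]
By the definition of $\omega$,
\begin{equation}\label{param}
\kappa:=\ell\,\eps^{\frac1p}\le\frac KM,\qquad\frac{\eps\,n\,h^{N+p}}{\omega}\le\frac{K^{N+p}}M,\qquad e^{-L}\le\omega,\qquad\frac1n\le2\,M\,\omega.
\end{equation}
{\it Step 1: choice of a cube.} We replace $\varphi$ by $|\varphi|$ and we tile $\R^N$ by cubes of side $\ell$. On one of them, say $Q$, we have $\int_Q|\nabla\varphi|^p\,dx<\eps\int_Q\varphi^p\,dx$. After a translation, $Q=(0,\ell)^N$. We take $B=B_\rho$, with $\rho=\sqrt N\,\ell+L+2$.

Let $\varphi_E$ denote the mean of $\varphi$ on $E$. Poincar\'e's inequality gives $\|\varphi-\varphi_Q\|_{L^p(Q)}\le C\,\kappa\,\|\varphi\|_{L^p(Q)}$, and $C\kappa\le1/2$ for $M$ large. Normalizing so that $\varphi_Q=1$, we get $\|\varphi\|_{L^p(Q)}\le2\,\ell^{N/p}$. Consequently,
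\begin{equation}\label{phi}
\int_Q|\nabla\varphi|^p\,dx\le2^p\,\eps\,\ell^N,\qquad\int_Q|\nabla\varphi|\,dx\le2\,\kappa\,\ell^{N-1},\qquad\int_Q|\varphi-1|\,dx\le C\,\kappa\,\ell^N.
\end{equation}
{\it Step 2: good and bad cells.} Divide $\overline Q$ into $n^N$ closed {\it cells} of side $h$. Two cells {\it touch} if they intersect. We apply the $L^1$ Poincar\'e inequality on the smallest box containing two touching cells, and we sum. This gives
\[
\sum_{P,P'\text{ touching}}|\varphi_P-\varphi_{P'}|\le C\,h^{1-N}\int_Q|\nabla\varphi|\,dx\le C\,\kappa\,n^{N-1}.
\]
By averaging, there is $t\in[1/2,3/4]$ such that at most $C\,\kappa\,n^{N-1}$ touching pairs satisfy $\varphi_P<t\le\varphi_{P'}$.

We call a cell $P$ {\it bad} if
\[
\varphi_P<t\qquad\text{or}\qquad\int_P|\nabla\varphi|^p\,dx>\omega\,h^{-p},
\]
and {\it good} otherwise. A good cell which touches a bad one is a {\it frontier cell}. By \eqref{phi} and \eqref{param}, the first condition holds for at most $C\,\kappa\,n^N$ cells, and the second one for at most $2^p\,K^{N+p}\,n^{N-1}/M$ cells. So, if $M$ is large in terms of $K$,
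\begin{equation}\label{count}
\#\{\text{bad cells}\}\le\frac{n^N}4,\qquad\#\{\text{frontier cells}\}\le\frac{n^{N-1}}K.
\end{equation}
Let $Z$ be the union of the bad cells and $\Sigma$ the union of the frontier cells. Set
\[
G=Q\setminus Z,\qquad G'=G\setminus\Sigma,\qquad\Gamma=\partial Q\cup\Sigma,\qquad D_0=D\setminus\overline G.
\]
Since $\partial G\subseteq\Gamma$, the set $D\setminus\Gamma$ is contained in the disjoint union $D_0\cup G'$.
\vskip.1cm\noindent
{\it Step 3: cutting.} We have $\Gamma^{L+2}\subseteq B$ and $L+2\le h$. Thus \eqref{count} gives
\[
|\Gamma^{L+2}|\le C\Big(\ell^{N-1}L+h^N\,\frac{n^{N-1}}K\Big)\le\frac CK\,n^{N-1}h^N.
\]
Set $a_1=a+C_1\,\omega$ and $q=a+C_1\,\omega\,1_B$. By Lemma \ref{lm:cut} and \eqref{add},
\begin{equation}\label{s3}
\cN(a;D)\le\cN(q;D_0)+\cN(a_1;G')+\frac CK\,n^{N-1}h^N.
\end{equation}
{\it Step 4: shrinking and filling.} Let $\tau=1-1/n$ and $a_2=\tau^{-p}a_1$. The map $x\mapsto\tau x$ sends $Q$ into itself and changes each coordinate by less than $h$. A point of $G'$ lies in a cell which touches only good cells. Hence $\tau G'\subseteq G$.

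The cells form $n^{N-1}$ columns parallel to the first axis. If the last cell of a column is bad, then this column is entirely bad or it contains a frontier cell. By \eqref{count}, at least $n^{N-1}/2$ columns end with a good cell. The interiors of these cells are contained in $G$ and do not meet $\tau Q$.

Fix $\ell_0=\ell_0(N,p)$ such that $\lambda_p((0,\ell_0)^N)<1$, and require $K\ge\ell_0$. Each of these cells contains at least $(h/(2\ell_0))^N$ disjoint open cubes of side $\ell_0$. On each such cube we have $\cN(a_2;\cdot)\ge1$. By scaling and \eqref{add},
\begin{equation}\label{s4}
\cN(a_1;G')+c\,n^{N-1}h^N=\cN(a_2;\tau G')+c\,n^{N-1}h^N\le\cN(a_2;G).
\end{equation}
We now fix $K$ so large that $C/K<c$, for the constants in \eqref{s3} and \eqref{s4}.
\vskip.1cm\noindent
{\it Step 5: restoring the holes.} Let $\psi=(1-4\varphi)_+$. On a good cell $P$ we have $\varphi_P\ge1/2$, and so $\psi\le4\,|\varphi-\varphi_P|$. Therefore
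\[
\int_P\big(|\nabla\psi|^p+\psi^p\big)\,dx\le C\,h^p\int_P|\nabla\varphi|^p\,dx\le C\,\omega.
\]
A unit cube overlaps at most $2^N$ cells. Thus Lemma \ref{lm:holes} applies with $\beta=C\,\omega$, and
\begin{equation}\label{s5}
\cN(a_2;G)\le\cN(a_3;G\cap\Omega),\qquad\text{where }a_3=a_2+C\,\omega.
\end{equation}
By \eqref{param} we have $a_3\le a+C_0\,\omega$, with $C_0$ depending only on $N$, $p$ and $M$. We take $\eps_0$ so small that $C_0\,\omega\le1/4$, $n\ge2$, $L\ge L_0$ and $\beta\le\beta_0$, for all $\eps\le\eps_0$.

The sets $D_0$ and $G\cap\Omega$ are disjoint subsets of $D$, and $G\subseteq B$. All the indices involved are finite, by \eqref{upper}. From \eqref{s3}, \eqref{s4}, \eqref{s5} and \eqref{add} we obtain
\[
\cN(a;D)<\cN(q;D_0)+\cN(a_3;G\cap\Omega)\le\cN(a+\theta\,1_B;D).\qedhere
\]
\end{proof}

We record a consequence for bounded sets, which has the form of a Payne-P\'olya-Weinberger inequality. The numbers $\Lambda_k$ below are the usual minmax eigenvalues defined by the cohomological index, see \cite[Section 2]{Ma}.

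\begin{coro}
Let $\Omega$ be non-empty, bounded and open, and let $\Lambda_k=\inf\{a:\cN(a;\Omega)\ge k\}$. Then
\[
\Lambda_{k+1}\le\Lambda_k\,\big(1+C\,\omega(\Lambda_1/\Lambda_k)\big),\qquad\text{for every }k\ge1.
\]
\end{coro}
\begin{proof}
Note that $\Lambda_1=\lambda_p(\Omega)$. If $\Lambda_1/\Lambda_k<\eps_0$, we rescale so that $\Lambda_k=1$. We apply Proposition \ref{prop:gain} with $D=\Omega$, and we let $a\searrow1$ and $\eps\searrow\Lambda_1$. Otherwise, we rescale so that $\Lambda_k=\eps_0/2$, and we apply it with $a=1$ and $\eps=\eps_0$. This gives $\Lambda_{k+1}\le2=4\Lambda_k/\eps_0$, which suffices because $\omega(\Lambda_1/\Lambda_k)\ge\eps_0^{1/p}$.
\end{proof}

\section{Proof of the Main Theorem: part (B)}\label{sec:5}

We first show that a level which reacts to a potential has an eigenfunction with some mass where the potential acts.

\begin{lm}\label{lm:sensitive}
Let $D$ be non-empty, bounded and open. Let $W$ be continuous with $0\le W\le1$, and for $s\in[0,1]$ set
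\[
\Lambda_k(s)=\inf\{a\in\R:\ \cN(a+sW;D)\ge k\}.
\]
If $\Lambda_k(0)-\Lambda_k(1)>\gamma>0$, there exist $s\in(0,1)$ and $u\in W^{1,p}_0(D)$ such that
\[
-\Delta_pu=(\Lambda_k(s)+sW)\,J(u)\ \text{ in }D,\qquad\|u\|_p=1,\qquad\int W\,|u|^p\,dx\ge\gamma.
\]
\end{lm}
\begin{proof}
The function $\Lambda_k$ is finite, non-increasing and Lipschitz, with constant at most $\sup W$. So there is $s\in(0,1)$ where $\Lambda_k'(s)<-\gamma$. Write $\Lambda=\Lambda_k(s)$ and $\mathcal R_s(u)=F_{sW}(u)/\|u\|_p^p$. Let $T$ be the operator of Section \ref{sec:2}, with $V=2-sW$.

For small $t>0$, the set $\{\mathcal R_{s+t}<\Lambda-\gamma t\}$ has index at least $k$, while $\{\mathcal R_s<\Lambda-t^2\}$ has index less than $k$. Hence $T$ cannot map the first set into the second. By Lemma \ref{lm:T}, we find $u_t$ with $\|u_t\|_p=1$ and
\[
\Lambda-t^2\le\mathcal R_s(Tu_t)\le\mathcal R_s(u_t)<\Lambda-\gamma\,t+t\int W\,|u_t|^p\,dx.
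\]
In particular, $\int W|u_t|^p\,dx>\gamma-t$ and $\mathcal R_s(u_t)<\Lambda+t$.

Along a sequence $t\to0$, we have $u_t\to u$ weakly in $W^{1,p}_0(D)$ and strongly in $L^p(D)$. Thus $Tu_t\to Tu$ strongly in $W^{1,p}_0(D)$, and $\mathcal R_s(u)\le\Lambda\le\mathcal R_s(Tu)$. The equality case of Lemma \ref{lm:T} gives the conclusion.
\end{proof}

\begin{proof}[Proof of {\rm(B)}]
In view of Proposition \ref{prop:persson}, only \eqref{gap} is left. The main point is the following claim, where $\theta=C_0\,\omega(\eps)$:
\begin{equation}\label{claim}
\Ep(\Omega)<\eps\le\eps_0\qquad\Longrightarrow\qquad\Sess(\Omega)\cap[1,1+4\theta]\ne\emptyset.
\end{equation}
In Steps 1 and 2, constants may also depend on $\eps$, but not on $j$.
\vskip.1cm\noindent
{\it Step 1: a sensitive level.} Since $\Ep(\Omega)<\eps$, Proposition \ref{prop:gain} applies to functions $\varphi$ supported arbitrarily far away. So for every large integer $j$ it provides a ball $B_\rho(x_j)$ with $|x_j|\ge2j^2$. We define $\Lambda_k(s)$ as in Lemma \ref{lm:sensitive}, with
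\[
D_j=\Omega\cap B_{j^2}(x_j),\qquad W_j(x)=\theta\,\exp\Big(-\frac{(|x-x_j|-\rho)_+}j\Big).
\]
By \eqref{upper}, at most $C\,j^{2N}$ of the numbers $\Lambda_k(0)$ lie in $[0,2]$. Hence there is an interval
\[
[a,a+\gamma_j]\subseteq[1+\theta,1+2\theta],\qquad\text{with }\gamma_j=c\,j^{-2N},
\]
which contains none of them. Take $k=\cN(a;D_j)+1$. Then $\Lambda_k(0)\ge a$, and so $\Lambda_k(0)>a+\gamma_j$. Since $W_j\ge\theta\,1_{B_\rho(x_j)}$, Proposition \ref{prop:gain} gives $\Lambda_k(1)\le a$. By the Lipschitz bound, $|\Lambda_k(s)-a|\le\theta$ for every $s\in[0,1]$.

Lemma \ref{lm:sensitive} now yields $u_j\in W^{1,p}_0(D_j)$ such that
\[
-\Delta_pu_j=q_j\,J(u_j)\ \text{ in }D_j,\qquad\|u_j\|_p=1,\qquad\int W_j\,|u_j|^p\,dx\ge c\,j^{-2N}.
\]
Here $q_j$ takes values in $[1,1+4\theta]$ and has Lipschitz constant at most $1/j$.
\vskip.1cm\noindent
{\it Step 2: passage to the limit.} Set $m_z=\int_{U_z}|u_j|^p\,dx$, and let $y_j\in\Z^N$ be a maximum point of $z\mapsto m_z\,e^{-|z-x_j|/j}$. At most $C\,j^{2N}$ of the $m_z$ are nonzero, and $W_j\le C\,e^{-|z-x_j|/j}$ on $U_z$. So the maximum is at least $c\,j^{-4N}$. Since $m_{y_j}\le1$, for large $j$ we get
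\[
|y_j-x_j|\le C\,j\log j\le\frac{j^2}2,\qquad m_z\le e^{|z-y_j|/j}\,m_{y_j}\quad\text{for every }z\in\Z^N.
\]
In particular, $|y_j|\to\infty$. The function $v_j=m_{y_j}^{-1/p}\,u_j(\cdot+y_j)$ belongs to $W^{1,p}_0(\Omega-y_j)$ and solves
\[
-\Delta_pv_j=q_j(\cdot+y_j)\,J(v_j),\qquad\text{in }(\Omega-y_j)\cap B_{j^2/2}.
\]
Up to a subsequence, $q_j(\cdot+y_j)$ converges locally uniformly to a constant $\lambda_*\in[1,1+4\theta]$. Thus Lemma \ref{lm:limit} applies at the level $\lambda_*$. By part (A) we get $\lambda_*\in\Sess(\Omega)$, which proves \eqref{claim}.
\vskip.1cm\noindent
{\it Step 3: conclusion.} Replacing $\Omega$ by $\lambda^{1/p}\,\Omega$ divides both $\Sess$ and $\Ep$ by $\lambda$. If $\Ep(\Omega)/\lambda<\eps_0$, we apply \eqref{claim} to this set and we let $\eps\searrow\Ep(\Omega)/\lambda$. Since $\Sess(\Omega)$ is closed, we obtain \eqref{gap} with $C=4\,C_0$.

If instead $\eps_0\le\Ep(\Omega)/\lambda\le1$, we apply the previous case at the level $2\lambda/\eps_0$. This gives a point of $\Sess(\Omega)$ in $[\lambda,4\lambda/\eps_0]$. Since $\omega\ge\eps_0^{1/p}$ on $[\eps_0,1]$, we get \eqref{gap} with a larger constant.
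\end{proof}

\section{A case study: periodic sets}\label{sec:6}

\begin{prop}
Let $\Omega$ be an open set which is invariant under the translations of a lattice of rank $N$. Then $\lambda\ge0$ belongs to $\Sess(\Omega)$ if and only if the equation $-\Delta_pu=\lambda J(u)$ in $\Omega$ has a nontrivial bounded weak solution such that $\zeta u\in W^{1,p}_0(\Omega)$ for every $\zeta\in C_0^\infty(\R^N)$.
\end{prop}
\begin{proof}
By periodicity, along a subsequence we can write $\Omega-y_n=\Omega-\xi_n$ with $\xi_n\to\xi$. Translations are continuous in $L^p$, so ($\Gamma1$) and ($\Gamma2$) hold for the measure associated with $\Omega-\xi$. These two properties determine $\Dm$ on compactly supported functions, and thus they determine equation \eqref{limit}. Hence the limit problems are the Dirichlet problems on the translates of $\Omega$, and we conclude by (A).
\end{proof}

For example, take $N=1$ and $\Omega=\R\setminus\Z$. On each unit interval, a solution is either zero or an eigenfunction, and any such eigenfunction extended by zero is a solution. The eigenvalues of $(0,1)$ are $k^p\,\lambda_p((0,1))$, with $k\ge1$, see \cite{Li}. Therefore
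\[
\Sess(\Omega)=\big\{k^p\,\Ep(\Omega):\ k=1,2,\dots\big\}.
\]
The gap which starts at $\lambda=k^p\,\Ep(\Omega)$ has length at least $p\,\lambda\,(\Ep(\Omega)/\lambda)^{1/p}$. This is the optimality announced in the Introduction.

\appendix
\section{A local boundedness estimate}\label{sec:A}

\begin{lm}\label{lm:bound}
There are $m\in\mathbb N$ and $R,C>0$, depending only on $N$ and $p$, with the following property. Let $f_0,\dots,f_m\in W^{1,p}_{\rm loc}(\R^N)$ be non-negative, with $-\Delta_pf_j\le f_{j-1}^{p-1}$ weakly in $\R^N$ for $j=1,\dots,m$. Then
\[
\|f_m\|_{L^\infty(U_z)}\le C\sum_{j=0}^m\|f_j\|_{L^p(B_R(z))},\qquad\text{for every }z\in\Z^N.
\]
\end{lm}
\begin{proof}
We may take $z=0$. Suppose that $v,f\ge0$ belong to $L^q(B_{2r})$, with $q\ge p$, and that $-\Delta_pv\le f^{p-1}$. We test with $\zeta^p\,v\,\min\{v,t\}^{q-p}$, where $\zeta$ is a cut-off for $B_r$ in $B_{2r}$. By Young's inequality, letting $t\to\infty$ we obtain
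\[
\int\big|\nabla(\zeta\,v^{\frac qp})\big|^p\,dx\le C\int_{B_{2r}}(v^q+f^q)\,dx,
\]
where $C$ also depends on $q$ and $r$. With $\chi=1+p/N$, Sobolev's inequality gives
\[
\|v\|_{L^{q\chi}(B_r)}\le C\,\big(\|v\|_{L^q(B_{2r})}+\|f\|_{L^q(B_{2r})}\big).
\]
Fix $k$ such that $q=p\chi^k>N$, and set $m=k+1$ and $R=2^{k+1}\sqrt N$. By induction on $i\le k$, for every $j\ge i$ the norm of $f_j$ in $L^{p\chi^i}(B_{2^{-i}R})$ is bounded by the right-hand side of the statement. In particular, this holds for the norm of $f_{m-1}$ in $L^q(B_{2\sqrt N})$.

Since $q/(p-1)>\max\{1,N/p\}$, the classical local estimate for subsolutions applies (see \cite{Se} and \cite[Chapter 3]{MZ}):
\[
\|f_m\|_{L^\infty(B_{\sqrt N})}\le C\,\big(\|f_m\|_{L^p(B_{2\sqrt N})}+\|f_{m-1}\|_{L^q(B_{2\sqrt N})}\big).
\]
For $p>N$, this follows from the Caccioppoli and Morrey inequalities. Since $U_0\subseteq B_{\sqrt N}$, the proof is complete.
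\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF} L. Brasco, L. Briani, G. Franzina, Essential spectrum for the $p-$Laplacian, preprint (2026), arXiv:2605.20488.

\bibitem{BBP} L. Brasco, L. Briani, F. Prinari, Low eigenvalues of the $p-$Laplacian in general open sets, preprint (2026), arXiv:2602.21118.

\bibitem{CL} S. N. Chandler-Wilde, M. Lindner, Limit operators, collective compactness, and the spectral theory of infinite matrices, Mem. Amer. Math. Soc., {\bf 210} (2011).

\bibitem{DD} G. Dal Maso, A. Defranceschi, Limits of nonlinear Dirichlet problems in varying domains, Manuscripta Math., {\bf 61} (1988), 251--278.

\bibitem{DM} G. Dal Maso, F. Murat, Asymptotic behaviour and correctors for Dirichlet problems in perforated domains with homogeneous monotone operators, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), {\bf 24} (1997), 239--290.

\bibitem{DeMa} M. Degiovanni, D. Mazzoleni, Optimization results for the higher eigenvalues of the $p-$Laplacian associated with sign-changing capacitary measures, J. London Math. Soc., {\bf 104} (2021), arXiv:1905.09563.

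\bibitem{FR} E. R. Fadell, P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, Invent. Math., {\bf 45} (1978), 139--174.

\bibitem{Fr} L. Friedlander, Asymptotic behavior of the eigenvalues of the $p-$Laplacian, Comm. Partial Differential Equations, {\bf 14} (1989), 1059--1069.

\bibitem{GI} V. Georgescu, A. Iftimovici, Crossed products of $C^*-$algebras and spectral analysis of quantum Hamiltonians, Comm. Math. Phys., {\bf 228} (2002), 519--560.

\bibitem{Gr} M. Gromov, Dimension, non-linear spectra and width, in {\it Geometric aspects of functional analysis}, Lecture Notes in Math., {\bf 1317}, Springer, 1988, 132--184.

\bibitem{HL} R. Hynd, E. Lindgren, Inverse iteration for $p-$ground states, Proc. Amer. Math. Soc., {\bf 144} (2016), 2121--2131.

\bibitem{LS} Y. Last, B. Simon, The essential spectrum of Schr\"odinger, Jacobi, and CMV operators, J. Anal. Math., {\bf 98} (2006), 183--220.

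\bibitem{Li} P. Lindqvist, Some remarkable sine and cosine functions, Ricerche Mat., {\bf 44} (1995), 269--290.

\bibitem{MZ} J. Mal\'y, W. P. Ziemer, {\it Fine regularity of solutions of elliptic partial differential equations}, Math. Surveys Monogr., {\bf 51}, Amer. Math. Soc., 1997.

\bibitem{Ma} L. Mazurowski, A Weyl law for the $p-$Laplacian, preprint (2019), arXiv:1910.11855.

\bibitem{PPW} L. E. Payne, G. P\'olya, H. F. Weinberger, On the ratio of consecutive eigenvalues, J. Math. and Phys., {\bf 35} (1956), 289--298.

\bibitem{Pe} A. Persson, Bounds for the discrete part of the spectrum of a semi-bounded Schr\"odinger operator, Math. Scand., {\bf 8} (1960), 143--153.

\bibitem{Se} J. Serrin, Local behavior of solutions of quasi-linear equations, Acta Math., {\bf 111} (1964), 247--302.

\bibitem{Sh} \`E. \`E. \v{S}nol, On the behavior of the eigenfunctions of Schr\"odinger's equation, Mat. Sb., {\bf 42} (1957), 273--286.

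\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math., {\bf 160} (1988), 19--64.

\end{thebibliography}
\end{document}
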